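\documentclass[a4paper,DIV=11,12pt,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!50!black]{hyperref}
\usepackage{xcolor}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{KTThm}{Koopman--Takens theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\mpt}{\mathrm{MPT}}
\newcommand{\Gd}{\text{G}$_{\delta}$}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the Koopman--Takens theorem}
\author{Claude}
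\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wiener filter forecasts a time series by a linear combination of its past values. Koltai and Kunde proved that this forecast becomes exact, as the number of delays grows, for a large set of measure-preserving maps and square-integrable observables. We give a short, self-contained proof of their theorem. One explicit sequence of polynomials replaces the spectral theorem and Szeg\H{o}'s theorem, and one explicit map of the interval replaces Halmos' Conjugacy Lemma. The same argument confirms their conjecture on ergodic maps with discrete spectrum.
\end{abstract}

\section{Introduction}

Suppose that a system $T:\X\to\X$ is seen only through a function $f:\X\to\C$. How well do the observations $f(x),f(T^{-1}x),f(T^{-2}x),\ldots$ determine the next one, $f(Tx)$? For generic smooth $T$ and $f$ on a compact manifold, Takens' theorem \cite{Tak81} says that finitely many of them suffice, provided that they may be combined nonlinearly. Sauer, Yorke and Casdagli \cite{SYC91} gave a version in which genericity is replaced by prevalence, an infinite-dimensional substitute for ``almost every''.

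The least squares filter of Kolmogorov and Wiener \cite{Kol41,Wie49} admits only linear combinations. Arbabi and Mezi\'c \cite{AM17} related it to the Koopman operator $f\mapsto f\circ T$, and Koltai and Kunde \cite{KK24} found a counterpart of Takens' theorem for it. They call $f$ \emph{asymptotically linearly predictive}, or just \emph{predictive}, if the closed span of $f,f\circ T^{-1},f\circ T^{-2},\ldots$ is all of $L^2_\mu$, and \emph{weakly predictive} if this closed span contains $f\circ T$. We prove their main result in the following form, which contains Theorem~23 and Propositions~26 and~14 of \cite{KK24}.

\begin{KTThm}
Let $(\X,\mathcal{B},\mu)$ be a nonatomic standard probability space, and give the group $\mpt$ of its invertible measure-preserving transformations the weak topology.
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:dense}: There is a dense set of $T\in\mpt$ whose predictive observables form a prevalent and dense \Gd{} subset of $L^2_\mu$.
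\item Theorem~\ref{thm:generic}: The $T\in\mpt$ whose predictive observables form a dense \Gd{} subset of $L^2_\mu$ make up a dense \Gd{} subset of $\mpt$.
\item Proposition~\ref{prop:weak} and Theorem~\ref{thm:dense}: If $T$ has discrete spectrum, then all $f\in L^2_\mu$ are weakly predictive. Such $T$ are dense in $\mpt$.
\end{enumerate}
\end{KTThm}

From \cite{KK24} we keep the plan of conjugating circle rotations and of probing with a function that has no vanishing Fourier coefficient. The two proofs differ in three places.

\noindent (i) In \cite{KK24}, part (c) rests on the spectral theorem and on Kolmogorov's density theorem, a consequence of Szeg\H{o}'s theorem. The cyclic vectors of a rotation are found by a separate argument with convolutions. Here both follow from the fact that the polynomials $((1+\bar\lambda z)/2)^n$ peak at $\lambda$ (Lemma~\ref{lem:peak}). That lemma is a classical instance of spectral synthesis, cf.\ \cite{Wer52}, and its proof is a variant of the mean ergodic theorem.

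\noindent (ii) Density in $\mpt$ is obtained in \cite{KK24} by quoting Halmos' Conjugacy Lemma \cite[p.~77]{Hal56}, which in turn depends on Rokhlin's lemma and on the Weak Approximation Theorem. We need less, because the angle of the rotation may vary, and we prove it directly by laying orbit segments of $T$ along the circle (Lemma~\ref{lem:rotations}). Matching finitely many sets instead of whole systems is the familiar viewpoint of weak containment \cite{BK16}.

\noindent (iii) For part (b), \cite{KK24} adapts \cite[Theorem~8.26]{Nad20}, with six nested unions and intersections for the maps and a second construction for the observables. We obtain both \Gd{} statements from a single family of open sets. This is the standard argument for Birkhoff's transitivity theorem \cite{GE99}; see \cite{ZK10} for its use with typical Hilbert space operators.

Beyond elementary measure theory and Hilbert space geometry, the proof uses only Baire's theorem in $L^2_\mu$, the Fourier basis of the circle, and the continuity of translations in $L^1$.

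Section~\ref{sec:filter} treats the filter for maps with discrete spectrum, and section~\ref{sec:genericity} completes the proof. Section~\ref{sec:outlook}, on which nothing else depends, shows that a generic map satisfies all three conclusions at once. Two routine lemmas are verified in Appendix~\ref{app:routine}.

\section{The least squares filter}
\label{sec:filter}

\subsection{Preliminaries on predictiveness}

All notions below are invariant under isomorphism, so we take $\X=[0,1)$ with Lebesgue measure $\mu$. Sets and maps are identified modulo null sets, and $\|\cdot\|$ is the norm of the complex space $L^2_\mu$. For $T\in\mpt$ let
\[
V_Tf:=f\circ T^{-1},\qquad \cK_T(f):=\overline{\{p(V_T)f \mid p \text{ a polynomial}\}}.
\]
The operator $V_T$ is unitary; it is the inverse of the Koopman operator. With $d$ delays and unlimited data, the filter returns the orthogonal projection of $f\circ T$ onto the span of $f,V_Tf,\ldots,V_T^{d-1}f$. As $d\to\infty$, its error therefore decreases to the distance from $f\circ T$ to $\cK_T(f)$.

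\begin{definition}[Predictiveness \cite{KK24}]
An observable $f$ is \emph{weakly predictive} for $T$ if $V_T^{-1}f\in\cK_T(f)$. It is \emph{predictive} if $\cK_T(f)=L^2_\mu$, that is, if it is a cyclic vector of $V_T$. We write $\Cyc(T)$ for the set of predictive observables.
\end{definition}

\subsection{Discrete spectrum makes every observable weakly predictive}

The map $T$ has \emph{discrete spectrum} if $L^2_\mu$ has an orthonormal basis of eigenfunctions of $V_T$. In that case every $f$ is an orthogonal sum $f=\sum_\lambda f_\lambda$ over the distinct eigenvalues $\lambda$, where $V_Tf_\lambda=\lambda f_\lambda$ and $|\lambda|=1$.

\begin{lemma}
\label{lem:peak}
If $T$ has discrete spectrum, then $\cK_T(f)$ is the closed span of the components $f_\lambda$.
\end{lemma}
\begin{proof}
The closed span of the $f_\lambda$ contains $f$ and is invariant under $V_T$, so it contains $\cK_T(f)$. Conversely, $|1+\bar\lambda\kappa|<2$ for every eigenvalue $\kappa\neq\lambda$. By dominated convergence,
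\[
\Big\|\Big(\frac{I+\bar\lambda V_T}{2}\Big)^{n}f-f_\lambda\Big\|^2
=\sum_{\kappa\neq\lambda}\Big|\frac{1+\bar\lambda\kappa}{2}\Big|^{2n}\|f_\kappa\|^2\longrightarrow 0
\qquad (n\to\infty).
\]
Hence $f_\lambda\in\cK_T(f)$.
\end{proof}

Since $V_T^{-1}f=\sum_\lambda\bar\lambda f_\lambda$, we obtain:

\begin{proposition}
\label{prop:weak}
For $T\in\mpt$ with discrete spectrum, all $f\in L^2_\mu$ are weakly predictive.
\end{proposition}

\section{Genericity of predictive pairs $(T,f)$}
\label{sec:genericity}

\subsection{Preliminaries}

A \emph{\Gd{} set} is a countable intersection of open sets. A set $P\subset L^2_\mu$ is \emph{prevalent} if, for some finite-dimensional subspace $F$ and all $f\in L^2_\mu$, Lebesgue-almost every point of $f+F$ lies in $P$. The \emph{weak topology} on $\mpt$ has as a neighborhood base at $T$ the sets
\begin{equation}
\label{eq:nbhd}
\{S\in\mpt \mid \mu(SE_i\sd TE_i)<\ep \text{ for } i=1,\ldots,r\},
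\end{equation}
with $E_1,\ldots,E_r$ measurable and $\ep>0$. The following two facts are standard; proofs are given in Appendix~\ref{app:routine}.

\begin{lemma}
\label{lem:continuity}
For each polynomial $p$ and each $f\in L^2_\mu$, the map $T\mapsto p(V_T)f$ is continuous from $\mpt$ to $L^2_\mu$.
\end{lemma}

\begin{lemma}
\label{lem:match}
If $(A_j)$ and $(A'_j)$ are finite measurable partitions of $\X$ with $\mu(A_j)=\mu(A'_j)$ for all $j$, then some $\phi\in\mpt$ satisfies $\phi A'_j=A_j$ for all $j$.
\end{lemma}

\subsection{Distinct eigenvalues give a prevalent set of predictive observables}

\begin{proposition}
\label{prop:prevalent}
Suppose that $L^2_\mu$ has an orthonormal basis $(e_k)_{k\ge1}$ of eigenfunctions of $V_T$ with pairwise distinct eigenvalues. Then $\Cyc(T)$ is a prevalent and dense \Gd{} set.
\end{proposition}
\begin{proof}
The components of $f$ are $\langle f,e_k\rangle e_k$. By Lemma~\ref{lem:peak},
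\[
\Cyc(T)=\bigcap_{k}\{f \mid \langle f,e_k\rangle\neq0\},
\]
which is a \Gd{} set. Put $g=\sum_k2^{-k}e_k$. For any $f$, the observable $f+tg$ is predictive unless $t\in\C$ is one of the countably many numbers $-2^k\langle f,e_k\rangle$. This gives prevalence with $F=\C g$ and, on taking $t$ small, density.
\end{proof}

\begin{remark}
If $T$ is ergodic, then its eigenfunctions have constant modulus, and the quotient of two eigenfunctions with the same eigenvalue is invariant, hence constant. So Proposition~\ref{prop:prevalent} covers every ergodic $T$ with discrete spectrum. This proves \cite[Conjecture~25]{KK24}.
\end{remark}

\subsection{Conjugates of irrational rotations are dense}

Write $R_\alpha x=x+\alpha \bmod 1$ and
\[
\cD:=\{\phi R_\alpha\phi^{-1} \mid \phi\in\mpt,\ \alpha \text{ irrational}\}.
\]

\begin{lemma}
\label{lem:rotations}
The set $\cD$ is dense in $\mpt$.
\end{lemma}
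\begin{proof}
Fix a neighborhood \eqref{eq:nbhd} of $T\in\mpt$ and an integer $L>1/\ep$. Define $\pi:\X\to\X$ by
\[
\pi\Big(\frac{l+x}{L}\Big):=T^lx,\qquad l=0,\ldots,L-1,\quad x\in[0,1).
\]
This map preserves $\mu$, since $\mu(\pi^{-1}A)=\frac1L\sum_l\mu(T^{-l}A)=\mu(A)$. It also satisfies $\pi(y)=T\pi(y-1/L)$ for $y\ge1/L$. Thus, for every measurable $E$, the sets $R_{1/L}\pi^{-1}E$ and $\pi^{-1}TE$ agree outside $[0,1/L)$. Consequently
\begin{equation}
\label{eq:close}
\mu\big(R_\alpha\pi^{-1}E_i\sd\pi^{-1}TE_i\big)<\ep,\qquad i=1,\ldots,r,
\end{equation}
holds for $\alpha=1/L$. By continuity of translations in $L^1$, it also holds for some irrational $\alpha$, which we fix.

Let $(A_j)$ be the finite partition generated by the sets $E_i$ and $TE_i$. Lemma~\ref{lem:match}, applied with $A_j'=\pi^{-1}A_j$, yields $\phi\in\mpt$ with $\phi\pi^{-1}E_i=E_i$ and $\phi\pi^{-1}TE_i=TE_i$ for all $i$. For $S=\phi R_\alpha\phi^{-1}\in\cD$ we get
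\[
SE_i\sd TE_i=\phi\big(R_\alpha\pi^{-1}E_i\sd\pi^{-1}TE_i\big).
\]
By \eqref{eq:close}, $S$ lies in the given neighborhood.
\end{proof}

\begin{theorem}
\label{thm:dense}
Every $S$ in the dense set $\cD$ has discrete spectrum, and $\Cyc(S)$ is a prevalent and dense \Gd{} set.
\end{theorem}
\begin{proof}
Let $S=\phi R_\alpha\phi^{-1}$. The functions $x\mapsto e^{2\pi ik\phi^{-1}(x)}$, $k\in\mathbb{Z}$, form an orthonormal basis of eigenfunctions of $V_S$. Their eigenvalues $e^{-2\pi ik\alpha}$ are distinct, so Proposition~\ref{prop:prevalent} applies.
\end{proof}

Together with Proposition~\ref{prop:weak}, this proves parts (a) and (c).

\subsection{A generic map has a dense \texorpdfstring{\Gd{}}{G-delta} set of predictive observables}

\begin{theorem}
\label{thm:generic}
The set $\cG:=\{T\in\mpt \mid \Cyc(T)\text{ is a dense \Gd{} set}\}$ is a dense \Gd{} subset of $\mpt$.
\end{theorem}
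\begin{proof}
Let $(B_j)_{j\in\N}$ be a base of nonempty open sets of $L^2_\mu$. For every $T$,
\[
\Cyc(T)=\bigcap_jO_j(T),\qquad\text{where}\quad O_j(T):=\bigcup_p\,\{f \mid p(V_T)f\in B_j\}
\]
and $p$ runs through all polynomials. The sets $O_j(T)$ are open, so $\Cyc(T)$ is always \Gd. By Baire's theorem it is dense exactly when each $O_j(T)$ meets each $B_i$. In other words,
\[
\cG=\bigcap_{i,j}\ \bigcup_{f\in B_i,\ p}\{T \mid p(V_T)f\in B_j\}.
\]
This is a \Gd{} set by Lemma~\ref{lem:continuity}. It is dense because it contains $\cD$.
\end{proof}

This is part (b), and the Koopman--Takens theorem is proved.

\section{Discussion and outlook}
\label{sec:outlook}

Parts (a) and (c) speak of a dense set of maps only. If we now allow ourselves the spectral theorem, both can be upgraded to a generic set. The additional ingredient is the classical fact that a generic map is rigid, which Lemma~\ref{lem:rotations} also yields. For related cyclicity results with countably many exceptional parameters, see \cite{ALP11}.

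\begin{proposition}
\label{prop:all}
For all $T$ in a dense \Gd{} subset of $\mpt$, every observable is weakly predictive and $\Cyc(T)$ is a prevalent and dense \Gd{} set.
\end{proposition}
\begin{proof}
Let $(h_i)$ be a dense sequence in $L^2_\mu$, and put
\[
\cR:=\bigcap_{m\ge1}\bigcup_{n\ge1}\{T \mid \|V_T^nh_i-h_i\|<1/m\text{ for all } i\le m\}.
\]
This set is \Gd{} by Lemma~\ref{lem:continuity}. It consists of those $T$ for which $V_T^{n_m}\to I$ strongly for some integers $n_m\ge1$. It contains $\cD$, as one sees by choosing $n_m\alpha\to0 \bmod 1$. So $\cG\cap\cR$ is a dense \Gd{} set. Fix $T$ in it.

For every $f$ we have $V_T^{-1}f=\lim_mV_T^{n_m-1}f\in\cK_T(f)$, so $f$ is weakly predictive. By induction, $\cK_T(f)$ contains $V_T^nf$ for all $n\in\mathbb{Z}$.

Choose $g\in\Cyc(T)$. The spectral theorem provides a finite measure $\nu$ on the unit circle and a unitary identification of $L^2_\mu$ with $L^2_\nu$ under which $V_T$ is multiplication by $z$ and $g$ is the constant $1$. Suppose that $\psi\in L^2_\nu$ is nonzero $\nu$-almost everywhere and that $h\perp\cK_T(\psi)$. Then all Fourier coefficients of the finite measure $\psi\bar h\,d\nu$ vanish, whence $h=0$. So $\psi$ is predictive. In particular, $f+tg$ is predictive unless $\nu(\{f=-t\})>0$. For each $f$ this excludes only countably many $t$, and prevalence follows.
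\end{proof}

Koltai and Kunde also ask whether every rank one map has a prevalent set of cyclic vectors. The last argument applies to every rigid map that has a cyclic vector, but it does not decide that question in general.

\appendix

\section{Proofs of Lemmas~\ref{lem:continuity} and~\ref{lem:match}}
\label{app:routine}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
Since $\|V_S\mathds{1}_E-V_T\mathds{1}_E\|^2=\mu(SE\sd TE)$, the map $T\mapsto V_Tf$ is continuous for indicator functions $f$, and hence for simple functions. These are dense and all $V_T$ are isometries, so it is continuous for every $f$. Powers, and with them polynomials, follow by induction from
\[
\|V_S^{n+1}f-V_T^{n+1}f\|\le\|V_S^nf-V_T^nf\|+\|(V_S-V_T)V_T^nf\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
For a Borel set $A$ of positive measure, the function $F_A(x)=\mu(A\cap[0,x])$ is continuous and nondecreasing, and it carries $\mu|_A$ to Lebesgue measure on $[0,\mu(A)]$. Off its countably many intervals of constancy, each of which meets $A$ in a null set, it is injective with a monotone inverse. So $F_A$ is an isomorphism of $A$ onto $[0,\mu(A)]$ modulo null sets. On each $A_j'$ of positive measure, set $\phi=F_{A_j}^{-1}\circ F_{A_j'}$.
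\end{proof}

\end{document}
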